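\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{len}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}

\title{A short proof of the existence of coarse tangent fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
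\subjclass[2020]{28A75, 30L05, 51F30}
\keywords{tangent field, porosity, rectifiable curve, uniform convexity}

\begin{document}

\begin{abstract}
David, Eriksson-Bique and Schul proved that a doubling subset of Hilbert space that badly fits $d$-planes carries ``coarse'' tangent fields of dimension $d-1$. That is, one can prescribe a subspace at each location and scale of the set so that every rectifiable curve runs nearly parallel to it, outside a family of balls whose total diameter is controlled by the length of the curve. We give a short, elementary proof of this theorem in its full generality. The proof does not use the Analyst's Traveling Salesman Theorem. It also works in every uniformly convex Banach space, which answers a question of the same authors.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A curve drawn on a smooth surface can only move in the directions allowed by the tangent planes. Alberti, Cs\"ornyei and Preiss \cite{ACP} found that much rougher sets constrain curves in the same way: on any planar Borel set of area zero there is a field of lines to which every rectifiable curve is tangent at almost all of its points in the set. David, Eriksson-Bique and Schul \cite{DES} proved a quantitative, multiscale theorem of this kind for doubling subsets of Hilbert space. The purpose of this paper is to give a simpler proof of their theorem. We begin with the definitions, which are taken from \cite{DES}.

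\subsection{Fitting planes and coarse tangent fields}
Let $\bX$ be a real Hilbert space of any dimension, and let $E\subseteq\bX$. We write $B(x,r)$ for a closed ball, $AB$ for the concentric dilate of a ball $B$ by the factor $A$, and $N_r(E)=\{x:\dist(x,E)\leq r\}$. The set $E$ is \emph{doubling} if each of its balls is covered by a bounded number of balls of half the radius; the bound is its \emph{doubling constant}. A \emph{rectifiable curve} is a compact connected set $\Gamma\subseteq\bX$ with $\ell(\Gamma):=\cH^1(\Gamma)<\infty$.

\begin{definition}\label{def:fit}
The set $E$ \emph{badly fits $d$-planes}, with constant $\epsilon_0>0$, if $V\cap B\not\subseteq N_{\epsilon_0\diam(V\cap B)}(E)$ for every affine $d$-plane $V$ and every ball $B$ centered on $V$.
\end{definition}

A \emph{multiresolution family} $\cF$ for $E$ consists of the balls $B(z,2\cdot 2^{-k})$ with $k\in\ZZ$ and $z\in X_k$, where $X_k\subseteq X_{k+1}$ and each $X_k$ is a maximal $2^{-k}$-separated subset of $E$. Fix $A\geq 1$. A \emph{$(d-1)$-dimensional coarse plane field} assigns to each ball $AB$, $B\in\cF$, a linear subspace $\tau(AB)$ of dimension at most $d-1$. The failure of a curve $\Gamma$ to follow $\tau$ in $AB$ is measured by
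\[
\theta^\tau_\Gamma(AB)=\frac{1}{\diam(AB)}\inf_L\Big(\sup_{p\in\Gamma\cap AB}\dist(p,L)+\sup_{q\in L\cap AB}\dist(q,\Gamma)\Big),
\]
where $L$ ranges over the affine lines whose direction lies in $\tau(AB)$, and $\inf\emptyset=\infty$.

\subsection{Main results}
The following is \cite[Theorem 1.11]{DES}.

\begin{theorem}[David--Eriksson-Bique--Schul]\label{thm:main}
Let $d\geq 1$, and let $E$ be a doubling subset of a Hilbert space $\bX$ that badly fits $d$-planes with constant $\epsilon_0$. Given a multiresolution family $\cF$ for $E$ and numbers $A\geq 1$ and $\epsilon>0$, there is a $(d-1)$-dimensional coarse plane field $\tau$ such that every rectifiable curve $\Gamma\subseteq\bX$ satisfies
\begin{equation}\label{eq:main}
\sum_{\substack{B\in\cF,\ \Gamma\cap B\neq\emptyset\\ \diam(B)\leq\diam(\Gamma)\\ \theta^\tau_\Gamma(AB)\geq\epsilon}}\diam(B)\leq C\ell(\Gamma).
\end{equation}
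Here $C$ depends only on $A$, $\epsilon$, $d$, $\epsilon_0$ and the doubling constant of $E$.
\end{theorem}

Such a $\tau$ is called a \emph{coarse $\epsilon$-tangent field for $\cF$ with inflation $A$}. The only result that our proof quotes is the classical fact that a continuum of finite length can be parametrized. The inner product enters in just one place, so we also obtain a positive answer to \cite[Question 1.21]{DES}, which asks whether the theorem holds in other Banach spaces.

\begin{theorem}\label{thm:banach}
Theorem \ref{thm:main} holds in every uniformly convex Banach space $\bX$, with $C$ depending in addition on the modulus of convexity of $\bX$.
\end{theorem}

\subsection{Related results and the method of proof}
The proof in \cite{DES} has two parts. The first is a corona decomposition of $\Gamma$, in the sense of David and Semmes \cite{DavidSemmes}. It rests on the Analyst's Traveling Salesman Theorem \cite{Jones,Okikiolu,Schul} and on a construction of bi-Lipschitz approximating curves. In the second part, each dyadic cube of $E$ receives a flag of planes, chosen to stay near $E$ for as many larger scales as possible. The flags are discretized, and the cubes where they point the wrong way are charged, in up to $d-1$ stages, to the shadows that holes of $E$ cast on $\Gamma$.

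We keep the division into two parts. We also take from \cite{DES} the idea of ranking directions by how long they persist, and the idea, used for their pointwise theorem in \cite[Section 3]{DES}, of sliding a plane along a curve to gain a dimension.

The main simplification is in the second part, where no flags or shadows are needed. We call a direction \emph{admissible} for a ball if, roughly, rays that stay near $E$ still do so after being tilted in that direction. Any $d$ admissible directions span a parallelepiped lying near $E$, so all of them are close to a single $(d-1)$-plane. It remains to see that the direction of a flat Lipschitz graph is admissible for most balls along it. This follows from $d$ rounds of an elementary packing lemma for real-valued Lipschitz functions, a variant of the argument applied to $\dist(\cdot,E)$ in \cite[Lemma 4.3]{DES}. The order in which we add up the $d$ directions is that of the moving-knife procedure for fair division \cite{DubinsSpanier}.

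In the first part, we replace the Traveling Salesman Theorem by two telescoping sums. One runs over inscribed polygons, a device familiar from \cite{Okikiolu,Schul}. The other runs over Hausdorff premeasures, and is a quantitative form of the usual proof that $\cH^1$ has upper density at most one \cite[Theorem 6.2]{Mattila}. It controls the balls in which $\Gamma$ has a second strand. The principle that such balls carry excess length underlies the much finer estimates of \cite{Schul,BadgerMcCurdy}.

For $d=2$, Theorem \ref{thm:main} and the short argument of \cite[Theorem 7.1]{DES} give a field that does not depend on $\epsilon$. We do not address whether this is possible for $d>2$ \cite[Question 1.18]{DES}.

\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes the constants and proves the packing lemma. Section \ref{sec:curves} approximates an arbitrary curve by flat graphs. Section \ref{sec:field}, which can be read independently of Section \ref{sec:curves}, constructs the field and tests it on flat graphs. The theorems are proved in Section \ref{sec:final}.

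\section{Preliminaries}\label{sec:prelim}

\subsection{Basics}
Fix the data of Theorem \ref{thm:main}. We may assume that $\epsilon,\epsilon_0\leq 1$. Put $\alpha=\epsilon/20$, and let $\delta$ be the largest integer power of $2$ such that
\begin{equation}\label{eq:delta}
12^d\delta\leq\epsilon_0(\alpha/2)^d .
\end{equation}
For $0\leq j\leq d$ put $\eta_j=12^j\delta$. Then $\delta\leq\alpha/24$ and $\delta\leq\eta_j\leq 1/40$. The symbol $\lesssim$ and the word ``bounded'' refer to constants that depend only on $A$, $\epsilon$, $d$, $\epsilon_0$ and the doubling constant of $E$.

A ball $B\in\cF$ has center $z_B\in E$ and radius $r_B$, a power of $2$. We use doubling in the following form: if $x\in\bX$, $r>0$ and $\Lambda\lesssim 1$, then $r$-separated subsets of $E\cap B(x,\Lambda r)$ have bounded cardinality. In particular,
\begin{equation}\label{eq:doubling}
\#\{B\in\cF: r_B=r,\ |z_B-x|\leq\Lambda r\}\lesssim 1 .
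\end{equation}

We write $\cH^1_r(\Gamma)$ for the infimum of $\sum_i\diam(U_i)$ over countable covers of $\Gamma$ by sets $U_i$ of diameter at most $r$. It increases to $\ell(\Gamma)$ as $r\downarrow 0$. The diameters in a countable cover of a connected set add up to at least the diameter of that set, as one sees by mapping it onto an interval with a distance function.

A \emph{flat graph with direction $v$}, where $|v|=1$, is a path $\sigma\colon[0,\len(\sigma)]\to\bX$, parametrized by arc length, such that $t\mapsto\sigma(t)-tv$ is $\delta$-Lipschitz.

\subsection{A packing lemma}
Dyadic intervals in $\RR$ are half-open. If $I$ is an interval, then $|I|$ is its length and $kI$ is the closed concentric interval of length $k|I|$. For a function $g\colon\RR\to\RR$ and a dyadic interval $J$, let
\[
\cW(g,J)=\{I\subseteq J \text{ dyadic}:\ \delta|I|\leq g(t)\leq 3d|I|\text{ for some }t\in 5I\}.
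\]

\begin{lemma}\label{lem:packing}
If $g$ is $1$-Lipschitz, then $\sum_{I\in\cW(g,J)}|I|\lesssim|J|$.
\end{lemma}

\begin{proof}
For $I\in\cW(g,J)$, let $I^*$ be the interval of length $\delta|I|$ centered at a point $t$ as in the definition. Then $I^*\subseteq 6I\subseteq 6J$, and $\delta|I|/2\leq g\leq 4d|I|$ on $I^*$. The value of $g$ at a point of $I^*$ thus leaves boundedly many choices for $|I|$, and the point then leaves boundedly many choices for $I$. So the intervals $I^*\subseteq 6J$ have bounded overlap.
\end{proof}

\section{Approximating a curve by flat graphs}\label{sec:curves}

The goal of this section is the following substitute for the corona decomposition of \cite[Proposition 4.4]{DES}. For $B\in\cF$ put $R_B=6Ar_B$, so that
\begin{equation}\label{eq:AB}
AB\subseteq B(x,R_B/2)\quad\text{for all }x\in 2B.
\end{equation}

\begin{proposition}\label{prop:graphs}
Let $\Gamma$ be a rectifiable curve, and let $\cC\subseteq\cF$ be a finite collection of balls that meet $\Gamma$ and have diameter at most $\diam(\Gamma)$. There are a family $\cG$ of flat graphs and a subcollection $\cB\subseteq\cC$ with
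\begin{equation}\label{eq:graphs}
\sum_{\sigma\in\cG}\len(\sigma)+\sum_{B\in\cB}r_B\lesssim\ell(\Gamma)
\end{equation}
and the following property. For each $B\in\cC\setminus\cB$, some $\sigma\in\cG$ with $\len(\sigma)\geq r_B$ passes through a point $x\in 2B$, and if $v$ is its direction, then the segment $S=[x-R_Bv,\,x+R_Bv]$ satisfies
\begin{equation}\label{eq:segment}
S\subseteq N_{20\delta R_B}(\Gamma)\quad\text{and}\quad\Gamma\cap AB\subseteq N_{20\delta R_B}(S).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\diam(\Gamma)>0$. Every compact connected set $\Gamma$ with $\ell(\Gamma)<\infty$ is the image of a path of length at most $2\ell(\Gamma)$; see \cite[Theorem 4.4]{AlbertiOttolini}. By attaching a reversed subpath at each end, we obtain a path $\gamma$ from $[0,1]$ onto $\Gamma$, of length at most $6\ell(\Gamma)$, with $|\gamma(1)-\gamma(0)|=\diam(\Gamma)$. For $Q=[a,b]\subseteq[0,1]$, call $\gamma(a)$ and $\gamma(b)$ the \emph{ends} of $Q$, call the segment between them its \emph{chord}, and put $c_Q=\gamma(b)-\gamma(a)$.

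Let $h_n=2^{-n}\diam(\Gamma)$, and fix $m$ with $h_m\leq\delta r_B$ for all $B\in\cC$. We define partitions $\Delta_0,\dots,\Delta_m$ of $[0,1]$, starting from $\Delta_0=\{[0,1]\}$. To get $\Delta_n$ from $\Delta_{n-1}$, keep splitting intervals into two pieces whose chords both have length at least $h_n$, until this is no longer possible. The process ends because $\gamma$ has finite length. For $Q\in\Delta_n$, the connected set $\gamma(Q)$ is then covered by the two balls of radius $h_n$ about the ends of $Q$. Hence
\begin{equation}\label{eq:chords}
h_n\leq|c_Q|\leq\diam(\gamma(Q))\leq 4h_n .
\end{equation}
Put $u_Q=c_Q/|c_Q|$. We say that $Q\in\Delta_n$ has \emph{generation} $n$, and we regard intervals of different generations as distinct. The \emph{children} of $Q$ are the intervals of $\Delta_{n+1}$ that it contains.

We now give each interval $Q$ a \emph{top} $T(Q)$, and we write $v_Q=u_{T(Q)}$. The interval of generation $0$ is its own top. Suppose that $T(Q)$ is defined. If $|u_{Q'}-v_Q|\leq\delta$ for all children $Q'$ of $Q$, then they all inherit the top $T(Q)$. Otherwise we say that $Q$ is \emph{stopped}, and each child becomes its own top. Thus $|u_Q-v_Q|\leq\delta$ for every $Q$.

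\begin{claim}\label{claim:tops}
The tops satisfy $\sum_T|c_T|\lesssim\ell(\Gamma)$.
\end{claim}

\begin{proof}
Let $\Phi_n=\sum_{Q\in\Delta_n}\langle c_Q,v_Q\rangle$, so that $\Phi_0\geq 0$ and $\Phi_m\leq 6\ell(\Gamma)$. Since $c_Q$ is the sum of $c_{Q'}$ over the children $Q'$ of $Q$, only the stopped intervals $Q\in\Delta_n$ contribute to $\Phi_{n+1}-\Phi_n$. Each of them contributes
\[
e_Q=\sum_{Q'}|c_{Q'}|-\langle c_Q,v_Q\rangle=\sum_{Q'}|c_{Q'}|\big(1-\langle u_{Q'},v_Q\rangle\big).
\]
All terms in the last sum are nonnegative. Some child has $|u_{Q'}-v_Q|>\delta$, and therefore
\begin{equation}\label{eq:convex}
1-\langle u_{Q'},v_Q\rangle\geq\delta^2/2 .
\end{equation}
By \eqref{eq:chords}, this gives $|c_Q|\lesssim e_Q$, and so $\sum_{Q'}|c_{Q'}|\leq e_Q+|c_Q|\lesssim e_Q$. Every top but the first is a child of a stopped interval. Hence $\sum_T|c_T|\lesssim\diam(\Gamma)+\Phi_m-\Phi_0\lesssim\ell(\Gamma)$.
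\end{proof}

A top $T$ is partitioned by those $Q$ with $T(Q)=T$ that are stopped or have generation $m$. Their chords form a flat graph $\sigma_T$ with direction $u_T$. It passes through the ends of every $Q$ with $T(Q)=T$, and $(1-\delta)\len(\sigma_T)\leq|c_T|$. We let $\cG$ be the family of these graphs. By Claim \ref{claim:tops}, their total length is $\lesssim\ell(\Gamma)$.

To each $B\in\cC$ we attach the following objects. Let $n$ be the generation with $\delta r_B/2<h_n\leq\delta r_B$. Choose $Q\in\Delta_n$ with $\gamma(Q)\cap B\neq\emptyset$, and let $x$ be an end of $Q$. Then $x\in 2B$ by \eqref{eq:chords}, and $x$ lies on $\sigma=\sigma_{T(Q)}$, which has direction $v=v_Q$. Put $R=R_B$ and $S=[x-Rv,x+Rv]$.

Let $\cB_1$ consist of those $B\in\cC$ for which $B(x,R)$ contains an end of some top $T$ of generation at most $n$. In that case $r_B<2|c_T|/\delta$, and by \eqref{eq:doubling} a given $T$ accounts for boundedly many balls of each radius. Summing a geometric series and using Claim \ref{claim:tops}, we get $\sum_{B\in\cB_1}r_B\lesssim\ell(\Gamma)$. If $B\notin\cB_1$, then $\sigma$ leaves $B(x,R)$, so $\len(\sigma)\geq r_B$.

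\begin{claim}\label{claim:arc}
If $B\in\cC\setminus\cB_1$, then some connected set $\Gamma_1\subseteq\Gamma$ is within Hausdorff distance $2\delta R$ of $S$.
\end{claim}

\begin{proof}
The chords of $\Delta_n$ form a polygonal path. Starting from the end $x$ of the chord of $Q$, walk along this path for length $R$ in each direction. The walk stays in $B(x,R)$, so it meets no end of a top of generation at most $n$. In particular, it does not run off the path.

If two adjacent intervals of $\Delta_n$ have different tops, then a top of the later generation among these two contains only one of the intervals, so their common endpoint is an endpoint of that top. It follows that all intervals $Q'$ whose chords we use have the top $T(Q)$, and so satisfy $|u_{Q'}-v|\leq\delta$. The point reached after signed length $s$ is therefore within $\delta R$ of $x+sv$. Let $\Gamma_1$ be the union of the arcs $\gamma(Q')$. Each arc together with its chord has diameter at most $4h_n\leq\delta R$, which proves the claim.
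\end{proof}

Let $\cB_2$ consist of those $B\in\cC\setminus\cB_1$ for which some $p\in\Gamma\cap AB$ has $\dist(p,S)>20\delta R$. Every ball outside $\cB=\cB_1\cup\cB_2$ satisfies \eqref{eq:segment}, so only the following remains.

\begin{claim}\label{claim:strands}
We have $\sum_{B\in\cB_2}r_B\lesssim\ell(\Gamma)$.
\end{claim}

\begin{proof}
Let $B\in\cB_2$. Following $\gamma$ from $p$ towards $x$, we find a connected set $\Gamma_2\subseteq\Gamma\cap B(p,12\delta R)$ of diameter at least $12\delta R$. Then $\dist(\Gamma_1,\Gamma_2)>\delta R$, and by \eqref{eq:AB} both sets lie in $B(x,(1+2\delta)R)$.

Take any countable cover of $\Gamma$ by sets of diameter at most $\delta R$. No member meets both $\Gamma_1$ and $\Gamma_2$, so the members that meet $\Gamma_1\cup\Gamma_2$ have total diameter at least
\[
\diam(\Gamma_1)+\diam(\Gamma_2)\geq(2-4\delta)R+12\delta R=(2+8\delta)R .
\]
They all lie in the ball $B(x,(1+3\delta)R)$. Replacing them by this one ball lowers the total diameter of the cover by at least $2\delta R$.

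Now fix a radius $r$, so that $R=6Ar$. Among the balls of $\cB_2$ with radius $r$, choose a maximal family for which the associated balls $B(x,2R)$ are disjoint. By \eqref{eq:doubling}, it contains a proportion $\gtrsim 1$ of them. We can make the replacements for this whole family at once, and the new cover consists of sets of diameter at most $4R$. Therefore
\[
\sum_{B\in\cB_2,\ r_B=r}r_B\lesssim\cH^1_{\delta R}(\Gamma)-\cH^1_{4R}(\Gamma).
\]
As $r$ runs over the powers of $2$, the right-hand sides telescope, and their sum is at most $\log_2(4/\delta)\,\ell(\Gamma)$.
\end{proof}

This proves \eqref{eq:graphs}, and with it the proposition.
\end{proof}

\section{Admissible directions and the coarse plane field}\label{sec:field}

The idea is easiest to see for $d=2$; this paragraph is only motivation. Suppose that two nearly straight curves in $E$ cross at $z$. The longer one provides a segment through $z$ that stays near $E$ at all scales up to the length of the shorter one. Translate this segment along the shorter curve. Its failure to stay near $E$ is measured by a Lipschitz function, which is small at $z$. By Lemma \ref{lem:packing}, at most locations and scales the function is then also small near $z$. The translates thus sweep out a parallelogram near $E$, which Definition \ref{def:fit} forbids unless the curves are almost parallel.

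\subsection{Construction of the field}
Fix $B\in\cF$, and write $z=z_B$ and $\rho=\rho_B=2r_B/\delta$. For $0\leq j\leq d$ and $M\geq\rho$, let
\[
K_j(M)=\{y\in\bX:\ |y|\leq j\ \text{ and }\ \dist(z+sy,E)\leq\eta_js\ \text{ for all }s\in[\rho,M]\}.
\]
These sets shrink as $M$ grows, and $K_0(M)=\{0\}$ because $z\in E$.

\begin{definition}\label{def:admissible}
A unit vector $v$ is \emph{admissible} for $B$ if there are scales $M_0,\dots,M_d\geq\rho$ such that
\begin{equation}\label{eq:admissible}
y+\lambda v\in K_{j+1}(M_{j+1})\quad\text{whenever }0\leq j<d,\ y\in K_j(M_j),\ |\lambda|\leq 1 .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:plane}
There is a linear subspace of dimension at most $d-1$ that is within distance $\alpha$ of every vector admissible for $B$.
\end{lemma}

\begin{proof}
We first show that any admissible vectors $v_1,\dots,v_d$ satisfy
\begin{equation}\label{eq:box}
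\lambda_1v_1+\dots+\lambda_dv_d\in K_d(\rho)\quad\text{for all }\lambda_1,\dots,\lambda_d\in[-1,1].
\end{equation}
Let $M^i_0,\dots,M^i_d$ be the scales of $v_i$. Put first a vector whose scale $M_1$ is largest. Among those that remain, put next a vector whose scale $M_2$ is largest, and so on. After this relabeling, $M^j_j\geq M^{j+1}_j$ for $1\leq j<d$. Write $y_j=\lambda_1v_1+\dots+\lambda_jv_j$. Since $0\in K_0(M^1_0)$, we have $y_1\in K_1(M^1_1)$. If $j<d$ and $y_j\in K_j(M^j_j)$, then $y_j\in K_j(M^{j+1}_j)$, and the admissibility of $v_{j+1}$ gives $y_{j+1}\in K_{j+1}(M^{j+1}_{j+1})$. By induction $y_d\in K_d(M^d_d)\subseteq K_d(\rho)$, which is \eqref{eq:box}.

If the lemma fails, we can successively choose admissible vectors $v_1,\dots,v_d$, each at distance more than $\alpha$ from the span of its predecessors. They span a $d$-plane $V$. Let $y=\sum_i\lambda_iv_i\in V$, with partial sums $y_j$. Then $\alpha|\lambda_j|\leq|y_j|$, and so $|y_{j-1}|\leq(2/\alpha)|y_j|$. It follows that $|\lambda_j|\leq(2/\alpha)^d|y|$ for every $j$. By \eqref{eq:box},
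\[
(z+V)\cap B\big(z,(\alpha/2)^d\rho\big)\subseteq N_{\eta_d\rho}(E).
\]
In view of \eqref{eq:delta}, this contradicts Definition \ref{def:fit}.
\end{proof}

We define $\tau(AB)$ to be any subspace as in Lemma \ref{lem:plane}. No curve is involved in this choice.

\subsection{Why the field works for flat graphs}

\begin{proposition}\label{prop:admissible}
Let $\sigma$ be a flat graph with direction $v$. Let $\cB_\sigma$ be the collection of balls $B\in\cF$ such that $r_B\leq\len(\sigma)$, the graph $\sigma$ meets $2B$, and $v$ is not admissible for $B$. Then $\sum_{B\in\cB_\sigma}r_B\lesssim\len(\sigma)$.
\end{proposition}

\begin{proof}
Let $b=\len(\sigma)$. Extend $\sigma$ to $\RR$ with velocity $v$ outside $[0,b]$. Then $\sigma$ is still $1$-Lipschitz, and $\sigma(t)-tv$ is still $\delta$-Lipschitz. Let $J_0\supseteq[0,b]$ be the dyadic interval with left endpoint $0$ and $2b/\delta\leq|J_0|<4b/\delta$.

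For each dyadic interval $J$, fix a maximal $\delta|J|$-separated subset $Z_J$ of $E\cap N_{d|J|}(\sigma(J))$, and put
\[
Y_J=\{(p-q)/|J|:\ p,q\in Z_J\}.
\]
By doubling, $\#Y_J\lesssim 1$. For $w\in Y_J$ and $0\leq j<d$, define the $1$-Lipschitz function
\[
g_{j,J,w}(t)=\sup_{0\leq s\leq|J|}\big(\dist(\sigma(t)+sw,E)-5\eta_js\big).
\]
Define families of dyadic subintervals of $J_0$ by $\cI_0=\{J_0\}$ and
\[
\cI_{j+1}=\cI_j\cup\bigcup_{J\in\cI_j}\ \bigcup_{w\in Y_J}\cW(g_{j,J,w},J)\qquad(0\leq j<d).
\]
By Lemma \ref{lem:packing}, each of these $d$ steps multiplies the total length by a bounded factor. Hence $\sum_{I\in\cI_d}|I|\lesssim b$.

For $B\in\cB_\sigma$, choose $t_B\in[0,b]$ with $|\sigma(t_B)-z_B|\leq 2r_B=\delta\rho_B$. Let $I_B\subseteq J_0$ be the dyadic interval of length $\rho_B$ that contains $t_B$. The map $B\mapsto I_B$ is boundedly many-to-one by \eqref{eq:doubling}. So it suffices to show that $I_B\in\cI_d$.

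Suppose that $I_B\notin\cI_d$, and drop the subscripts from $t_B$, $z_B$ and $\rho_B$. Let $J_j$ be the smallest interval of $\cI_j$ that contains $I_B$, so that
\[
I_B\subsetneq J_d\subseteq\dots\subseteq J_1\subseteq J_0 .
\]
We will verify \eqref{eq:admissible} with $M_j=|J_j|$, contradicting $B\in\cB_\sigma$. Fix $0\leq j<d$, $y\in K_j(M_j)$ and $|\lambda|\leq 1$, and write $J=J_j$.

First we replace $y$ by an element of $Y_J$. Since $y\in K_j(|J|)$, some $p\in E$ is within $2\eta_j|J|$ of $z+|J|y$. Both $p$ and $z$ are within $(j+3\eta_j)|J|\leq d|J|$ of $\sigma(t)$, and hence within $\delta|J|$ of $Z_J$. So there is $w\in Y_J$ with
\[
|w-y|\leq 2\eta_j+2\delta\leq 4\eta_j .
\]

Next we bound $g=g_{j,J,w}$ at $t$. For $0\leq s\leq|J|$ we have $\dist(z+sy,E)\leq j\rho+\eta_js$; when $s<\rho$, this holds because $z\in E$ and $|y|\leq j$. Replacing $z$ by $\sigma(t)$ and $y$ by $w$ costs at most $\delta\rho+4\eta_js$. Thus $g(t)\leq(j+\delta)\rho\leq d\rho$.

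Finally we slide along $\sigma$. Let $s\in[\rho,M_{j+1}]$ and $t'=t+\lambda s$. Choose a dyadic interval $I$ with $I_B\subseteq I\subsetneq J_{j+1}$ and $|I|\leq s\leq 2|I|$. Then $t'\in 5I$ and $g(t')\leq d\rho+s\leq 3d|I|$. By the minimality of $J_{j+1}$, the interval $I\subseteq J$ does not belong to $\cW(g,J)$. This forces $g(t')<\delta|I|\leq\delta s$. Since $s\leq|J|$, the definition of $g$ now gives
\[
\dist(\sigma(t')+sw,E)\leq(5\eta_j+\delta)s .
\]
The distance from $\sigma(t')+sw$ to $z+s(y+\lambda v)$ is at most
\[
|\sigma(t')-\sigma(t)-\lambda sv|+|\sigma(t)-z|+s|w-y|\leq(2\delta+4\eta_j)s .
\]
Hence $\dist(z+s(y+\lambda v),E)\leq 12\eta_js=\eta_{j+1}s$. As $|y+\lambda v|\leq j+1$, we conclude that $y+\lambda v\in K_{j+1}(M_{j+1})$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:banach}}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\tau$ be the field constructed in Section \ref{sec:field}, and let $\Gamma$ be a rectifiable curve. It is enough to bound the total diameter of an arbitrary finite collection $\cC$ of the balls that appear in \eqref{eq:main}. Take $\cG$ and $\cB$ from Proposition \ref{prop:graphs}. By \eqref{eq:graphs} and Proposition \ref{prop:admissible}, the balls in $\cB\cup\bigcup_{\sigma\in\cG}\cB_\sigma$ have total diameter $\lesssim\ell(\Gamma)$. We show that $\cC$ contains no other ball.

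Suppose that $B\in\cC$ is such a ball. Let $\sigma$, $x$, $v$ and $S$ be given by Proposition \ref{prop:graphs}, and let $R=R_B$. Since $B\notin\cB_\sigma$, the vector $v$ is admissible for $B$. So there is $w\in\tau(AB)$ with $|w-v|\leq\alpha$, and in particular $|w|\geq 1/2$. Let $L=x+\RR w$. By \eqref{eq:AB}, a point $x+sw$ of $L\cap AB$ has $|s|\leq R$. Therefore $L\cap AB\subseteq N_{\alpha R}(S)$ and $S\subseteq N_{\alpha R}(L)$. Together with \eqref{eq:segment}, this yields
\[
\theta^\tau_\Gamma(AB)\leq\frac{2(20\delta+\alpha)R}{2Ar_B}=6(20\delta+\alpha)\leq 12\alpha<\epsilon ,
\]
which contradicts $B\in\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:banach}]
Everything above is valid in any real normed space, except for the proof of Claim \ref{claim:tops}. There, choose for each unit vector $v$ a linear functional $v^*$ of norm one with $v^*(v)=1$, and read $\langle\,\cdot\,,v\rangle$ as $v^*$. By uniform convexity, there is $\kappa>0$, depending only on $\delta$ and the modulus of convexity, such that $|u+v|\leq 2-\kappa$ for all unit vectors $u,v$ with $|u-v|>\delta$. For such vectors,
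\[
1-v^*(u)=2-v^*(u+v)\geq\kappa .
\]
This inequality takes the place of \eqref{eq:convex}, and the rest of the argument is unchanged.
\end{proof}

\end{document}
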